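\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\pk}{p_{\mathbb P_k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Partitions into prime powers: uniformity in the exponent and secondary terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restricted partitions, prime powers, circle method, Subspace Theorem}
\subjclass[2020]{11P82, 11P55, 11J87, 11D07}

\begin{abstract}
Let $\pk(n)$ count the partitions of $n$ into $k$-th powers of primes. Vaughan and Gafni gave an asymptotic formula for $\pk(n)$ with $k$ fixed. We prove that it holds uniformly in $k$, with a sharp error term, as soon as $n^{1/k}\to\infty$. It fails when $n^{1/k}$ is bounded, and we use the Subspace Theorem to find the formula that replaces it down to $n=(\sqrt{30}+\eps)^k$. The constant $\sqrt{30}$ is best possible. For fixed $k$ we also find the oscillating secondary terms, to within an arbitrarily small power of $\pk(n)$. As an application, we locate the point beyond which the $r$-th difference of $\pk(n)$ is positive, both as $k\to\infty$ and as $r\to\infty$.
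\end{abstract}

\maketitle

\section{Introduction and background}

To \emph{partition} $n$ is to write it as a sum of positive integers, without regard to order. Hardy and Ramanujan \cite{HR} showed that the number of ways to do this satisfies
\[
p(n)\sim\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n},
\]
and they went on to find smaller terms attached to the roots of unity. When the summands must come from a set $\mathcal A$, the count is written $p_{\mathcal A}(n)$. Our subject is the set $\mathbb P_k$ of $k$-th powers of primes. For fixed $k$, it is known that $\pk(n)$ is asymptotic to the saddle-point expression $G_k(n)$ defined in \eqref{G} below.

We determine how far this relation persists when $k$ grows with $n$, and what takes its place afterwards (Theorems \ref{large} and \ref{small}). For fixed $k$, we find the exponentially smaller terms that lie behind it (Theorem \ref{waves}). A simplified form of the uniform results is as follows. Put $B_k=\zeta(1+\frac1k)\Gamma(2+\frac1k)$.

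\begin{theorem}\label{simple}
\leavevmode
\begin{enumerate}
\item[(i)] As $n^{1/k}\to\infty$, we have, uniformly in $k\ge1$,
\[
1-\frac{\pk(n)}{G_k(n)}\sim\frac{(k+2)(2k+1)}{24k(k+1)}\,n^{-\frac1{k+1}}\left(\frac{\log n}{B_k}\right)^{\frac k{k+1}}.
\]
\item[(ii)] Fix a real number $y>\sqrt{30}$ which is not a prime, and let $m=\pi(y)$. If $k\to\infty$ and $n^{1/k}\to y$, then
\[
\pk(n)\sim\frac{n^{m-1}}{(m-1)!\prod_{p\le y}p^k}\sim\frac{\sqrt{2\pi m}\,(m/e)^m}{m!}\,G_k(n).
\]
\item[(iii)] If $x\to\infty$ and $x=o(30^{k/2})$, then $\pk(n)=0$ for all but $o(x)$ positive integers $n\le x$.
\end{enumerate}
\end{theorem}

\begin{remark*}
The factor in front of $G_k(n)$ in (ii) is less than $1$, so the hypothesis of (i) cannot be relaxed to $n\ge C^k$ for any constant $C$. By (iii), the number $\sqrt{30}$ cannot be lowered. We do not settle the narrow range in which $n/30^{k/2}$ tends to infinity but is $e^{o(k)}$.
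\end{remark*}

\subsection{Earlier results}
Our starting point is the following theorem, which was proved by the circle method.

\begin{theoremletter}[Vaughan \cite{Va} for $k=1$, Gafni \cite{Ga} in general]\label{A}
For each fixed $k$,
\[
\pk(n)=G_k(n)\left(1+O_k\big(n^{-\frac1{2k+3}}\big)\right).
\]
\end{theoremletter}

\noindent
Gafni also gave a formula for the first difference. Earlier saddle-point treatments are due to Mitsui \cite{Mi} for prime powers, and to Roth and Szekeres \cite{RS} and Richmond \cite{Ri} for general sets. The last two papers give expansions to any order, so in Theorem \ref{simple}(i) and Theorem \ref{large} we claim only the uniformity in $k$ as new. Recent work includes \cite{DRZZ} on products of primes, and \cite{DT,OY} on sets and weights whose Dirichlet series continue meromorphically. These papers work with a fixed set of parts, and the roots of unity other than $1$ go into the error term.

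Write $\Delta f(n)=f(n)-f(n-1)$, and set $\pk(n)=0$ for $n<0$. A general criterion for monotonicity has the following special case.

\begin{theoremletter}[Bateman--Erd\H os \cite{BE}]
For each $k\ge1$ and $r\ge0$ there is a least positive integer $N_r(k)$ such that $\Delta^r\pk(n)>0$ for all $n\ge N_r(k)$.
\end{theoremletter}

\noindent
Woodford \cite{Wo} obtained explicit upper bounds for $N_r(k)$. For unrestricted partitions the corresponding threshold is known asymptotically.

\begin{theoremletter}[Odlyzko \cite{Od}]
The point beyond which $\Delta^rp(n)$ is non-negative is asymptotic to $6\pi^{-2}r^2(\log r)^2$ as $r\to\infty$.
\end{theoremletter}

\subsection{The full asymptotic formulae}
Following \cite{Ga}, we write
\[
\Psi(z)=\sum_{n\ge0}\pk(n)z^n=\prod_p\big(1-z^{p^k}\big)^{-1}=e^{\Phi(z)},\qquad
\Phi(z)=\sum_p\sum_{l\ge1}\frac{z^{lp^k}}l,
\]
and $\Phi_{(j)}=(z\frac d{dz})^j\Phi$. Let $\rho=e^{-1/X}$ be the unique solution in $(0,1)$ of $\Phi_{(1)}(\rho)=n$, and put
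\begin{equation}\label{G}
G_k(n)=\frac{\rho^{-n}\Psi(\rho)}{\sqrt{2\pi\Phi_{(2)}(\rho)}},\qquad M=\frac nX,\qquad Y=X^{1/k}.
\end{equation}
The sizes of these quantities are given by a uniform version of \cite[Proposition 1.2]{Ga}.

\begin{proposition}\label{growth}
Fix $j\ge0$. As $n^{1/k}\to\infty$ we have, uniformly in $k$, that $Y\to\infty$, $M\asymp Y/\log Y$, and
\[
M\sim n^{\frac1{k+1}}\left(\frac{B_k}{\log n}\right)^{\frac k{k+1}},\qquad
\Phi_{(j)}(\rho)\sim\frac{\Gamma(j+\frac1k)}{\Gamma(1+\frac1k)}\,MX^j.
\]
\end{proposition}

For $l\ge3$ and $j\ge1$ define
\[
b_l=\frac{\Phi_{(l)}(\rho)}{l!\,\Phi_{(2)}(\rho)^{l/2}},\qquad
E_j=\sum(-1)^h(2h-1)!!\prod_{l\ge3}\frac{b_l^{\nu_l}}{\nu_l!}.
\]
The sum is over integers $\nu_l\ge0$ with $\sum(l-2)\nu_l=2j$, and $2h=\sum l\nu_l$. By the proposition, $b_l\ll_lM^{1-l/2}$ and $E_j\ll_jM^{-j}$.

\begin{theorem}\label{large}
Fix $J\ge1$ and $r\ge0$. There is a constant $y_0=y_0(J,r)$ such that, for all $k\ge1$ and $n\ge y_0^k$,
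\begin{align}
\pk(n)&=G_k(n)\Big(1+\sum_{1\le j<J}E_j+O_J(M^{-J})\Big),\label{expansion}\\
\Delta^r\pk(n)&=X^{-r}G_k(n)\big(1+O_r(M^{-1})\big).\label{difflarge}
\end{align}
The implied constants do not depend on $k$.
\end{theorem}

We turn to bounded values of $n^{1/k}$. Let $p_j$ be the $j$-th prime, and put
\[
q_j=p_j^k,\qquad Q_j=q_1\cdots q_j,\qquad q_0=Q_0=1.
\]

\begin{theorem}\label{small}
Fix $r\ge0$, $m\ge r+3$ and $\eps>0$. For $q_m\le n<q_{m+1}$, let
\[
V_r(n)=\frac1{(m-r-2)!\,Q_{m-1}}\sum_{0\le j\le n/q_m}(n-jq_m)^{m-r-2}.
\]
Then, for all $k\ge1$ and all such $n$,
\[
\Delta^r\pk(n)=V_r(n)+O_{m,\eps}\left(e^{\eps k}\Big(1+\frac{q_{m-1}}nV_r(n)\Big)\right).
\]
\end{theorem}

The implied constant here is ineffective. To see when the main term dominates, define
\[
\theta_r=\min_{j\ge r+2}(p_1\cdots p_j)^{1/(j-r-1)}.
\]
The expression being minimized decreases with $j$ until it falls below $p_{j+1}$, and it increases afterwards. Hence
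\[
\theta_0=\sqrt{30}=5.47\ldots,\qquad\theta_1=30030^{1/4}=13.16\ldots.
\]

\begin{corollary}\label{range}
Fix $r\ge0$, $\eps>0$ and $C>\theta_r+\eps$. There is a constant $\delta>0$ such that, for $\theta_r+\eps\le n^{1/k}\le C$, the integer $m=\pi(n^{1/k})$ is at least $r+3$ and
\[
\Delta^r\pk(n)=V_r(n)\big(1+O_{r,\eps,C}(e^{-\delta k})\big).
\]
\end{corollary}

Together with Theorem \ref{large}, this gives the asymptotic behavior of $\Delta^r\pk(n)$ as $n\to\infty$ in the whole range $n\ge(\theta_r+\eps)^k$.

\subsection{The secondary terms}
Now let $k$ be fixed. For a root of unity $\omega$ of order $q$, define
\begin{equation}\label{cdef}
c(\omega)=\frac1{\zeta(1+\frac1k)\varphi(q)}\sum_{\substack{\ell=1\\(\ell,q)=1}}^q\sum_{j\ge1}\frac{\omega^{j\ell^k}}{j^{1+1/k}},\qquad
\lambda(\omega)=c(\omega)^{\frac k{k+1}},
\end{equation}
and let $\kappa_k=\max_{\omega\ne1}\Re\lambda(\omega)$. Given $0<\sigma<1$, let $\Omega_\sigma$ be the set of $\omega$ with $\Re\lambda(\omega)>\sigma$. In Section \ref{csec} we show that $\Omega_\sigma$ is finite, that $\lambda(1)=1$, and that
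\[
0<\kappa_k<1,\qquad\kappa_1=1/\sqrt6.
\]
For $\omega\in\Omega_\sigma$, the set
\[
\mathcal C_\omega=\big\{w\in\mathbb C:\ \Re\big(c(\omega)w^{-1/k}\big)=\Re w\ge\sigma\big\}
\]
is a compact arc (Lemma \ref{geometry}). We orient it by increasing argument and put
\[
W_\omega(n)=\frac1{2\pi iX}\int_{\mathcal C_\omega}\Psi(\omega e^{-w/X})e^{Mw}\,dw.
\]

\begin{theorem}\label{waves}
Fix $k\ge1$ and $0<\sigma<1$. As $n\to\infty$,
\begin{equation}\label{HRformula}
\pk(n)=\sum_{\omega\in\Omega_\sigma}\omega^{-n}W_\omega(n)+O\big(\pk(n)^{\sigma+o(1)}\big).
\end{equation}
For each $\omega\in\Omega_\sigma$ the equation $\Phi_{(1)}(z)=n$ has a solution $z_\omega=\omega e^{-(\lambda(\omega)+o(1))/X}$, and
\begin{equation}\label{Wformula}
\omega^{-n}W_\omega(n)=\frac{z_\omega^{-n}\Psi(z_\omega)}{\sqrt{2\pi\Phi_{(2)}(z_\omega)}}\big(1+O(M^{-1})\big),\qquad
|W_\omega(n)|=\pk(n)^{\Re\lambda(\omega)+o(1)}.
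\end{equation}
If $\sigma<\kappa_k$, then
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{\log|\pk(n)-W_1(n)|}{\log\pk(n)}=\kappa_k.
\end{equation}
\end{theorem}

\begin{remark*}
For partitions into primes, the largest oscillating term has period $6$ and amplitude $p_{\mathbb P_1}(n)^{1/\sqrt6+o(1)}$, and no term comes from $\omega=-1$. The functions $W_\omega$ play the role of the Bessel functions in the theory of $p(n)$. They must be kept as integrals in \eqref{HRformula}, since the error in \eqref{Wformula} for $\omega=1$ exceeds all the other terms.
\end{remark*}

\subsection{The difference functions}
The two directions above lead to the two parts of our last theorem.

\begin{theorem}\label{threshold}
\leavevmode
\begin{enumerate}
\item[(i)] For fixed $r\ge0$ and $\eps>0$, we have $\theta_r^k\ll_rN_r(k)\ll_{r,\eps}(\theta_r+\eps)^k$.
\item[(ii)] For fixed $k$, as $r\to\infty$,
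\[
N_r(k)\sim\frac{k^{k+1}}{(k+1)B_k^k(1-\kappa_k)^{k+1}}\,r^{k+1}(\log r)^{2k+1}.
\]
\end{enumerate}
\end{theorem}

Part (i) shows that $\theta_r$ is optimal in Corollary \ref{range} for every $r$. It says that the largest integer which is not a sum of $k$-th powers of primes is $30^{k/2+o(k)}$, and that $\pk(n)$ becomes strictly increasing at $n=30030^{k/4+o(k)}$. For $k=1$, part (ii) reads
\[
N_r(1)\sim\frac9{\pi^2(\sqrt6-1)^2}\,r^2(\log r)^3.
\]

\subsection{Organization and notation}
Section \ref{outline} describes the method, and Section \ref{growthsec} proves Proposition \ref{growth}. Theorem \ref{large} is proved in Section \ref{largesec}, Theorem \ref{small} in Sections \ref{diosec} and \ref{smallsec}, and Theorem \ref{simple} in Section \ref{simplesec}. Sections \ref{setupsec} and \ref{mainsec} prove Theorem \ref{waves}, and Section \ref{thresholdsec} proves Theorem \ref{threshold}. The facts about $c(\omega)$ are collected in Section \ref{csec}, which is independent of the rest.

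We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. Complex powers and logarithms take their principal values, with arguments in $(-\pi,\pi]$. Up to the end of Section \ref{simplesec}, and in the proof of Theorem \ref{threshold}(i), no implied constant depends on $k$.

\section{An outline of the method}\label{outline}

All of the proofs start from Cauchy's formula
\begin{equation}\label{cauchy}
\Delta^r\pk(n)=\frac1{2\pi i}\oint(1-z)^r\Psi(z)\frac{dz}{z^{n+1}}.
\end{equation}
The proof of Theorem \ref{A} controls the integrand away from $z=1$ by Weyl sums and the Siegel--Walfisz theorem, which require $Y$ to be very large in terms of $k$. We work instead with individual factors of $\Psi$, as in \cite{RS,DT}. The parts are pairwise coprime, so the poles of different factors are separated, except at $z=1$. This is enough when $n^{1/k}$ is large.

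When $n^{1/k}$ is bounded there are no factors to spare, and we need a nearly exact bound for the measure of the set on which several of them are large. The Subspace Theorem provides it. Mahler \cite{Ma} used Ridout's theorem in the same spirit to bound $\|(3/2)^k\|$, and Skriganov \cite{Sk} and Borda \cite{Bo} used Schmidt's theorem to count lattice points in dilates of a fixed algebraic polytope.

For fixed $k$ we return to Gafni's estimates, but on a circle closer to the unit circle than $|z|=\rho$. There the integrand is small except near finitely many roots of unity. Near each of these we bend the contour through a complex saddle point.

\section{Proof of Proposition \ref{growth}}\label{growthsec}

\begin{lemma}\label{moments}
Fix $j\ge0$. For every $k\ge1$ and every real $X$ with $Y=X^{1/k}\ge2$,
\[
\Phi_{(j)}(e^{-1/X})=\frac{\zeta(1+\frac1k)\Gamma(j+\frac1k)}k\,\frac{X^jY}{\log Y}\left(1+O_j\Big(\frac1{\log Y}\Big)\right).
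\]
\end{lemma}

\begin{proof}
Let $g_j(u)=u^j\sum_{l\ge1}l^{j-1}e^{-lu}$. Then
\begin{equation}\label{gj}
X^{-j}\Phi_{(j)}(e^{-1/X})=\sum_pg_j(p^k/X)=-\int_0^\infty g_j'(u)\,\pi(Yu^{1/k})\,du.
\end{equation}
For all $v>0$ we have
\[
\pi(Yv)=\frac{Yv}{\log Y}+O\left(\frac{Y(v^{1/2}+v^2)}{(\log Y)^2}\right).
\]
This is trivial for $v\le Y^{-1/2}$, and otherwise it follows from the prime number theorem. The main term gives the stated expression, because
\[
-\int_0^\infty g_j'(u)u^{1/k}\,du=\frac1k\int_0^\infty g_j(u)u^{1/k-1}\,du=\frac{\zeta(1+\frac1k)\Gamma(j+\frac1k)}k.
\]
This constant is $\asymp_j1$ for $j\ge1$, and $\asymp k$ for $j=0$. If $j\ge1$, then $g_j$ is analytic at $0$, with $g_j(0)=(j-1)!$, and $g_j'(u)\ll_je^{-u/2}$. Also $g_0'(u)=-1/(e^u-1)$. Hence $\int_0^\infty|g_j'(u)|(u^{1/(2k)}+u^{2/k})\,du$ is $O_j(1)$ for $j\ge1$ and $O(k)$ for $j=0$, as required.
\end{proof}

Now let $X$ be as in \eqref{G}. Then $M=\sum_pg_1(p^k/X)$ and $n^{1/k}=YM^{1/k}$. Since $g_1$ is decreasing, the lemma shows that a bound for $Y$ implies a bound for $M$, and so for $n^{1/k}$, independently of $k$. Thus $Y\to\infty$. The lemma now gives the formula for $\Phi_{(j)}(\rho)$, as well as
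\[
M\sim\frac{B_k}{k+1}\,\frac Y{\log Y}\asymp\frac Y{\log Y}.
\]
Therefore $\log n=k\log Y+\log M\sim(k+1)\log Y$, and so $M/Y\sim B_k/\log n$. The identity $M=n^{1/(k+1)}(M/Y)^{k/(k+1)}$ completes the proof.\qed

\section{Proof of Theorem \ref{large}}\label{largesec}

We may assume that $Y$ is large, so that $1\le M\le Y\le X$. Put
\[
\chi(\alpha)=\frac{\Psi(\rho e(\alpha))}{\Psi(\rho)}e(-n\alpha).
\]

\begin{lemma}\label{decay}
Let $L\in\mathbb N$ and $Y\ge Y_0(L)$. For $|\alpha|\le\frac12$ we have
$\chi(\alpha)\ll_L(1+MX^2\alpha^2)^{-L}$.
\end{lemma}

\begin{proof}
Let $\tau=X|\alpha|$. Let $\xi_p$ be a point of $p^{-k}\Z$ nearest to $\alpha$, and let $d_p=|\alpha-\xi_p|=p^{-k}\|p^k\alpha\|$. We have
\[
\frac{|1-\rho^{p^k}e(p^k\alpha)|^2}{(1-\rho^{p^k})^2}=1+\frac{\sin^2(\pi p^k\alpha)}{\sinh^2(p^k/2X)}.
\]
Since $|\sin\pi x|\ge2\|x\|$ and $\sinh(u/2)\le u$ for $0\le u\le1$, it follows that
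\[
|\chi(\alpha)|\le\prod_{p\le Y}(1+4X^2d_p^2)^{-1/2}.
\]

If $p\le Y/(2+2\tau)$, then $p^k|\alpha|<\frac12$ and $Xd_p=\tau$. For $\tau\le1$ there are $\gg M$ such primes, so $|\chi(\alpha)|\le\exp(-c_0M\tau^2)$ with an absolute constant $c_0>0$. For $1\le\tau\le\sqrt Y$ there are $\gg\sqrt Y/\log Y$ such primes, so $\chi(\alpha)\ll_LY^{-2L}$. Both bounds are acceptable.

Let $\tau>\sqrt Y$, and consider the first $8L+1$ primes. We may assume that they are at most $Y^{1/4}$. Suppose that two of them, $p$ and $p'$, satisfy
\[
d_p,\,d_{p'}<\min\big(|\alpha|,\tfrac12X^{-1/2}\big).
\]
Then $|\xi_p-\xi_{p'}|<X^{-1/2}\le(pp')^{-k}$. So $\xi_p=\xi_{p'}$, and this number is an integer, which contradicts $d_p<|\alpha|$. Hence at least $8L$ of these primes have $2Xd_p\ge\min(2\tau,X^{1/2})\ge\tau^{1/2}$. This gives $|\chi(\alpha)|\le\tau^{-4L}$, while $1+M\tau^2\le2\tau^4$.
\end{proof}

In \eqref{cauchy} take $z=\rho e(\alpha)$ with $|\alpha|\le\frac12$, and substitute $v=2\pi\alpha\sqrt{\Phi_{(2)}(\rho)}$. This gives
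\[
\Delta^r\pk(n)=\frac{G_k(n)}{\sqrt{2\pi}}\int(1-\rho e(\alpha))^r\chi(\alpha)\,dv.
\]
Here $v^2\asymp MX^2\alpha^2$ and $1-\rho e(\alpha)\ll(1+|v|)/X$. By Lemma \ref{decay} with $L$ large, the range $|v|>M^{1/6}$ contributes $O(X^{-r}M^{-J})$ to the integral.

Since $|\Phi_{(l)}(\rho e(\alpha))|\le\Phi_{(l)}(\rho)$, Taylor's theorem gives
\[
\chi(\alpha)=\exp\Big(-\frac{v^2}2+\sum_{l=3}^{2J+1}b_l(iv)^l+O(M^{-J}v^{2J+2})\Big).
\]
For $|v|\le M^{1/6}$, every term after $-v^2/2$ is bounded. Expanding the exponential, we get
\begin{equation}\label{edgeworth}
\chi(\alpha)=e^{-v^2/2}\Bigg(\sum_{\sum(l-2)\nu_l<2J}\ \prod_{l\ge3}\frac{(b_l(iv)^l)^{\nu_l}}{\nu_l!}+O\big(M^{-J}(1+|v|)^{O_J(1)}\big)\Bigg).
\end{equation}
The terms with $\sum(l-2)\nu_l$ odd are odd in $v$ and integrate to zero. In the others we extend the integration to $\mathbb R$, with negligible error, and use $\int e^{-v^2/2}v^{2h}\,dv=\sqrt{2\pi}\,(2h-1)!!$. This proves \eqref{expansion}.

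Finally, let $\beta=X/\sqrt{\Phi_{(2)}(\rho)}\asymp M^{-1/2}$. For $|v|\le M^{1/6}$ we have
\[
(1-\rho e(\alpha))^r=\big(1-e^{-(1-i\beta v)/X}\big)^r=X^{-r}\Big(1-ir\beta v+O\Big(\frac{1+v^2}M\Big)\Big).
\]
We multiply this by \eqref{edgeworth} with $J=1$. The terms of order $M^{-1/2}$ are odd in $v$, and \eqref{difflarge} follows.\qed

\section{Proof of Theorem \ref{small}: The Diophantine estimates}\label{diosec}

We use the Subspace Theorem in the following form; see \cite{Sc} and \cite[\S7.2]{BG}.

\begin{theoremletter}[Schmidt, Schlickewei]\label{subspace}
Let $S$ consist of $\infty$ and finitely many primes, and let $\eta>0$. For each $v\in S$, let $L_{1,v},\dots,L_{h,v}$ be linearly independent rational linear forms in $h$ variables. Then the nonzero $\mathbf x\in\Z^h$ with
\[
\prod_{v\in S}\prod_{i=1}^h|L_{i,v}(\mathbf x)|_v\le\big(\max_i|x_i|\big)^{-\eta}
\]
lie in finitely many proper subspaces of $\mathbb Q^h$.
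\end{theoremletter}

In this section $\ell_1,\dots,\ell_h$ are fixed distinct primes, in any order, and $a_i=\ell_i^k$. We fix $\eps>0$ and take $k$ sufficiently large in terms of $\eps$ and the primes.

\begin{lemma}\label{dio}
Let $\xi_i\in a_i^{-1}\Z$ satisfy $0<|\xi_i|<1$ for $1\le i\le h$, and $|\xi_i-\xi_{i+1}|\le2^{-k}$ for $1\le i<h$. Put $\xi_{h+1}=0$. Then
\[
\prod_{i=1}^ha_i|\xi_i-\xi_{i+1}|\ge e^{-\eps k}.
\]
\end{lemma}

\begin{proof}
Suppose not. Let $D=a_1\cdots a_h$ and $x_i=D\xi_i$, so that $x_i\in\Z$ and $|x_i|\le D$. At $\infty$ we take the forms $x_1-x_2,\dots,x_{h-1}-x_h,x_h$. At each $\ell_j$ we take the forms $x_1,\dots,x_h$. Since $D/a_i$ divides $x_i$, we have $\prod_j|x_i|_{\ell_j}\le a_i/D$. So the double product in Theorem \ref{subspace} is at most
\[
\prod_{i=1}^ha_i|\xi_i-\xi_{i+1}|<e^{-\eps k}=D^{-\eta},\qquad\eta=\frac\eps{\log(\ell_1\cdots\ell_h)}.
\]
Neither the forms nor $\eta$ depend on $k$. Hence there is a nontrivial relation $\sum c_i\xi_i=0$ with integers $|c_i|\le C$, where $C$ is independent of $k$.

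The denominators of the $\xi_i$ are pairwise coprime, so every $c_i\xi_i$ is an integer. No $\xi_i$ with $i\le h$ vanishes, so there are two indices $i\ne j$ with $c_ic_j\ne0$. The numbers $\xi_i$ and $\xi_j$ are distinct, being non-integers with coprime denominators. Thus $C^{-2}\le|\xi_i-\xi_j|\le h2^{-k}$, which is false for large $k$.
\end{proof}

The next lemma says that, away from the origin, the numbers $\|a_i\alpha\|$ are simultaneously small hardly more often than if they were independent.

\begin{lemma}\label{bohr}
Let $A,\delta_1,\dots,\delta_h\in(0,\frac12]$. The set
\[
\mathcal B=\Big\{\alpha:\ \frac1{2a_i}<|\alpha|\le A\ \text{ and }\ \|a_i\alpha\|\le\delta_i\ \text{ for }1\le i\le h\Big\}
\]
has measure at most $2\cdot10^he^{(2h+1)\eps k}A\delta_1\cdots\delta_h$.
\end{lemma}

\begin{proof}
Assume that $\mathcal B$ is not empty. Put $\eta_i=\delta_i/a_i$ for $i\le h$, and $\eta_{h+1}=A$. After relabeling the primes we have $\eta_1\le\dots\le\eta_h\le\eta_{h+1}$. For $\alpha\in\mathcal B$, let $\xi_i$ be a point of $a_i^{-1}\Z$ nearest to $\alpha$, and let $\xi_{h+1}=0$. Then
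\[
|\alpha-\xi_i|\le\eta_i,\qquad0<|\xi_i|<1,\qquad|\xi_i-\xi_{i+1}|\le2\eta_{i+1}\qquad(1\le i\le h).
\]
Note that $2\eta_{i+1}\le2^{-k}$ for $i<h$. We count the vectors $\xi$ that arise in this way.

For $0\le j\le h$ put
\[
T_j=\prod_{i=1}^ja_i\eta_{i+1},\qquad T_j^*=\max_{0\le i\le j}T_i.
\]
Take any one of the vectors $\xi$. For $0\le j<h$, Lemma \ref{dio} applied to $(\xi_{j+1},\dots,\xi_h)$ gives $2^hT_h/T_j\ge e^{-\eps k}$. Therefore
\begin{equation}\label{Tstar}
T_h^*\le2^he^{\eps k}T_h.
\end{equation}

Let $R_i=e^{2\eps k}T_i^*/T_{i-1}^*\ge e^{2\eps k}$, and cover $[-2\eta_{i+1},2\eta_{i+1}]$ by at most $5R_i$ intervals of length $\eta_{i+1}/R_i$. We claim that $\xi$ is determined by the intervals in which its $h$ differences $\xi_i-\xi_{i+1}$ lie. If not, subtracting two such vectors gives $\psi\ne0$ with
\[
\psi_i\in a_i^{-1}\Z,\qquad|\psi_i-\psi_{i+1}|\le\eta_{i+1}/R_i\quad(1\le i\le h),\qquad\psi_{h+1}=0.
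\]
In particular $|\psi_i|\le he^{-2\eps k}<1$. If $\psi_i=0$ for some $i<h$, then $|\psi_{i+1}|\le\eta_{i+1}<1/a_{i+1}$, and so $\psi_{i+1}=0$. Hence there is $j\ge1$ such that $\psi_1,\dots,\psi_j$ are nonzero and $\psi_{j+1}=0$. But then
\[
\prod_{i=1}^ja_i|\psi_i-\psi_{i+1}|\le\frac{T_j}{R_1\cdots R_j}=e^{-2j\eps k}\frac{T_j}{T_j^*}<e^{-\eps k},
\]
contrary to Lemma \ref{dio}. This proves the claim.

By \eqref{Tstar}, there are at most $5^hR_1\cdots R_h\le10^he^{(2h+1)\eps k}T_h$ vectors $\xi$. Each comes from a set of $\alpha$ of measure at most $2\eta_1$, and $\eta_1T_h=A\delta_1\cdots\delta_h$.
\end{proof}

\section{Proof of Theorem \ref{small}: The main term}\label{smallsec}

For $x\ge1$ define
\begin{equation}\label{U}
U_r(x)=\max_{j\ge0}\frac{x^{j-r-1}}{Q_j}.
\end{equation}
The maximum is attained at $j=\pi(x^{1/k})$, and $\log U_r(x)$ is a convex function of $\log x$.

Bounded values of $k$ involve only finitely many $n$, so we may assume that $k$ is large. Put $d=m-r-1\ge2$ and $H=q_{m-1}n^{d-1}/Q_m$. Since $q_m\le n<q_{m+1}$, we have
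\begin{equation}\label{H}
V_r(n)\asymp\frac{n^d}{Q_m}=U_r(n),\qquad
H\ge\frac{q_{m-1}q_m^{d-2}}{Q_{m-1}}\ge\frac{q_{m-1}^{d-1}}{Q_{m-1}}=U_r(q_{m-1}).
\end{equation}
As $\eps$ is arbitrary, it suffices to show that $\Delta^r\pk(n)-V_r(n)\ll k^{m+1}e^{\eps k}(1+H)$.

Let $s=1/n-2\pi i\alpha$. Only the parts $q_1,\dots,q_m$ can occur in a partition of an integer up to $n$, so
\begin{equation}\label{I1}
\Delta^r\pk(n)=\int_{-1/2}^{1/2}\frac{(1-e^{-s})^re^{ns}}{\prod_{i\le m}(1-e^{-q_is})}\,d\alpha.
\end{equation}
For real $x$, Laplace inversion gives $\int_{\mathbb R}e^{xs}s^{-d}\,d\alpha=\max(x,0)^{d-1}/(d-1)!$. Summing a geometric series, we find
\begin{equation}\label{I2}
V_r(n)=\int_{-\infty}^\infty\frac{e^{ns}}{Q_{m-1}s^d(1-e^{-q_ms})}\,d\alpha.
\end{equation}
We have $|e^{ns}|=e$, and for $i\le m$,
\[
f_i(\alpha):=|1-e^{-q_is}|^{-1}\asymp\big(q_i/n+\|q_i\alpha\|\big)^{-1}.
\]
The function $f_m$ has period $1/q_m$ and mean value $\ll\log(2n/q_m)\ll k$. Thus
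\begin{equation}\label{mean}
\int_{|\alpha|\le2A}f_m(\alpha)\,d\alpha\ll kA\qquad\text{for }A\ge\frac1{2q_m}.
\end{equation}

\subsection{The principal arc}
Suppose that $|\alpha|\le1/(2q_{m-1})$. For $i<m$ we then have $(1-e^{-q_is})^{-1}=(q_is)^{-1}(1+O(q_i|s|))$, and $1-e^{-s}=s(1+O(|s|))$. So the integrands of \eqref{I1} and \eqref{I2} differ by
\[
\ll\frac{q_{m-1}}{Q_{m-1}}|s|^{1-d}f_m(\alpha).
\]
For $|\alpha|\le1/(2q_m)$ we have $f_m(\alpha)\ll1/(q_m|s|)$, so this range contributes $O(H)$. The rest of the arc is covered by $O(k)$ ranges $A<|\alpha|\le2A$ with $A\ge1/(2q_m)$. By \eqref{mean} and \eqref{H}, each contributes $\ll kq_{m-1}A^{2-d}/Q_{m-1}\ll kH$. In the same way, the part of \eqref{I2} with $|\alpha|>1/(2q_{m-1})$ is $\ll kq_{m-1}^{d-1}/Q_{m-1}\le kH$.

\subsection{The rest of the circle}
The range $1/(2q_{m-1})<|\alpha|\le\frac12$ in \eqref{I1} is covered by $O(k)$ sets
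\[
\mathcal D=\Big\{\alpha:\ \max\Big(\frac A2,\frac1{2q_{j+1}}\Big)<|\alpha|\le A\Big\},\qquad
\frac1{2q_{j+1}}<A\le\frac1{2q_j},\quad0\le j\le m-2.
\]
On $\mathcal D$ we have $1-e^{-s}\ll A$, and $f_i(\alpha)\ll1/(q_iA)$ for $i\le j$. For $j<i\le m$ we use
\[
f_i(\alpha)\ll\sum_{1\le l\le\log_2(2n)}2^l\,\mathbf 1\big(\|q_i\alpha\|\le2^{-l}\big).
\]
Multiplying out and applying Lemma \ref{bohr} to the primes $p_{j+1},\dots,p_m$, with $\eps/(2m+1)$ in place of $\eps$, we obtain
\[
\int_{\mathcal D}\prod_{j<i\le m}f_i(\alpha)\,d\alpha\ll k^me^{\eps k}A.
\]
So $\mathcal D$ contributes
\[
\ll k^me^{\eps k}\frac{A^{r+1-j}}{Q_j}\ll k^me^{\eps k}\,U_r\Big(\frac1{2A}\Big)
\]
to \eqref{I1}. Since $1\le1/(2A)\le q_{m-1}$, convexity and \eqref{H} give
\[
U_r\Big(\frac1{2A}\Big)\le\max\big(U_r(1),U_r(q_{m-1})\big)\le1+H.
\]
This proves Theorem \ref{small}.\qed

\subsection{Proof of Corollary \ref{range}}
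Let $j$ attain the minimum in the definition of $\theta_r$. Then
\[
\frac{n^{m-r-1}}{Q_m}=U_r(n)\ge\Big(\frac n{\theta_r^k}\Big)^{j-r-1}\ge\Big(1+\frac\eps{\theta_r}\Big)^k>1.
\]
Hence $m\ge r+2$. If $m=r+2$, then $p_1\cdots p_m<n^{1/k}<p_{m+1}$. This is impossible, because $p_1\cdots p_m-1$ has a prime factor exceeding $p_m$. So $m\ge r+3$, and Theorem \ref{small} applies for each of the finitely many possible $m$. By \eqref{H} and the last display, $V_r(n)$ grows exponentially with $k$, while $q_{m-1}/n\le(p_{m-1}/p_m)^k$. It remains to take the $\eps$ of Theorem \ref{small} sufficiently small.\qed

\section{Proof of Theorem \ref{simple}}\label{simplesec}

For (i), write $a=1/k$. Proposition \ref{growth} gives
\[
E_1=\frac{\Phi_{(4)}(\rho)}{8\Phi_{(2)}(\rho)^2}-\frac{5\Phi_{(3)}(\rho)^2}{24\Phi_{(2)}(\rho)^3}
=-\frac1M\left(\frac{(2+a)(1+2a)}{24(1+a)}+o(1)\right).
\]
The result follows from \eqref{expansion} with $J=2$ and the formula for $M$.

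In (ii) we have $n/q_m\to\infty$, so $V_0(n)\sim n^{m-1}/((m-1)!\,Q_m)$. Corollary \ref{range} gives the first relation. We also have $q_{m+1}/n\to\infty$. So for $Z\asymp n$ the primes $p>p_m$ contribute $o(1)$ to $\sum_pg_j(p^k/Z)$, and this sum tends to $m$ for $j=1,2$. By \eqref{gj} and the monotonicity of $\Phi_{(1)}$, it follows that
\[
X\sim n/m,\qquad\rho^{-n}\to e^m,\qquad\Phi_{(2)}(\rho)\sim mX^2,\qquad\Psi(\rho)\sim X^m/Q_m.
\]
Thus $G_k(n)\sim e^m(n/m)^{m-1}/(\sqrt{2\pi m}\,Q_m)$, which is the second relation.

For (iii), let $S(x)=\sum_{n\le x}\pk(n)$. We bound $S(x)$ for any fixed $r$ and $1\le x\le\theta_r^k$. In \eqref{U}, the terms with $j\ge r+2$ are at most $x/\theta_r^k$, those with $1\le j\le r+1$ are at most $2^{-k}$, and the term $j=0$ is at most $1/x$. Hence
\begin{equation}\label{Sbound}
S(x)\le\prod_{q_i\le x}\Big(1+\frac x{q_i}\Big)\le2^{\pi(\theta_r)}x^{r+1}U_r(x)\ll_rx^{r+1}\Big(\frac x{\theta_r^k}+\frac1{2^k}+\frac1x\Big).
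\end{equation}
The hypotheses of (iii) force $k\to\infty$, so the case $r=0$ gives $S(x)=o(x)$.\qed

\section{Proof of Theorem \ref{waves}: The setup}\label{setupsec}

In this section and the next, $k$ and $\sigma$ are fixed. By Proposition \ref{growth} and Theorem \ref{large}, we have $\log\pk(n)\sim(k+1)M$ and
\begin{equation}\label{t}
\frac{\log\pk(n)}{\log X}\sim t(n):=\frac{(k+1)^2}kB_k^{\frac k{k+1}}\,n^{\frac1{k+1}}(\log n)^{-\frac{2k+1}{k+1}}.
\end{equation}
With a view to Theorem \ref{threshold}, we treat all differences of order $0\le r\le t(n)$ at once. Our estimates are uniform in this range, in which $r=o(M)$. Define
\[
W_{\omega,r}(n)=\frac1{2\pi iX}\int_{\mathcal C_\omega}(1-\omega e^{-w/X})^r\,\Psi(\omega e^{-w/X})e^{Mw}\,dw,
\]
so that $W_{\omega,0}=W_\omega$.

We need only the following weak form of Gafni's estimates on the major and minor arcs. The sum over $j$ in \cite[Lemma 5.1]{Ga}, extended to infinity, is $\zeta(1+\frac1k)c(e(a/q))$.

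\begin{lemma}[{\cite[Lemmas 3.1, 4.1 and 5.1]{Ga}}]\label{gafni}
Let $Z\to\infty$ and $P=(\log Z)^{12k}$. If $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le P$ and $|\beta|\le P/(qZ)$, then
\[
\frac{\Phi(e^{-1/Z}e(\alpha))}{\Phi(e^{-1/Z})}=\frac{c(e(a/q))}{(1-2\pi i\beta Z)^{1/k}}+o(1).
\]
For all other real $\alpha$, the left side is $o(1)$. Both estimates are uniform in $\alpha$.
\end{lemma}

By Lemma \ref{moments}, $\Phi(e^{-x/X})\sim kMx^{-1/k}$ locally uniformly in $x>0$. Taking $Z=X/\Re w$, we deduce that
\begin{equation}\label{limit}
\Phi(\omega e^{-w/X})=M\big(kc(\omega)w^{-1/k}+o(1)\big).
\end{equation}
This holds uniformly on all the major arcs of the circle $|z|=e^{-\sigma/X}$, and $\Phi(z)=o(M)$ on the rest of that circle. For fixed $\omega$, it also holds locally uniformly in the half-plane $\Re w>0$.

\begin{lemma}\label{geometry}
Write $c=c(\omega)$ and $\lambda=\lambda(\omega)$.
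\begin{enumerate}
\item[(i)] If $\omega\notin\Omega_\sigma$, then $\Re(cw^{-1/k})\le\sigma$ on the line $\Re w=\sigma$.
\item[(ii)] If $\omega\in\Omega_\sigma$, then $\mathcal C_\omega$ is an analytic arc $w(\phi)=h(\phi)(1+i\tan\phi)$, $\phi_-\le\phi\le\phi_+$, with endpoints on that line. On the line, $\Re(cw^{-1/k})\le\sigma$ outside the chord joining these endpoints. The function $h$ has a unique maximum, at an interior point $\phi_0$, where $h''(\phi_0)<0$ and $w(\phi_0)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $c\ne0$. Let $\gamma=\arg c$ and $\phi_0=k\gamma/(k+1)=\arg\lambda$. On the interval $I=\{\phi:|\phi|<\frac\pi2,\ |\gamma-\phi/k|<\frac\pi2\}$, define
\[
h(\phi)=|\lambda|(\cos\phi)^{\frac1{k+1}}\big(\cos(\gamma-\phi/k)\big)^{\frac k{k+1}}.
\]
Let $w$ have real part $x>0$ and argument $\phi$. If $\phi\notin I$, then $\Re(cw^{-1/k})\le0$, because $|\gamma-\phi/k|<\frac{3\pi}2$. If $\phi\in I$, then
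\[
\Re(cw^{-1/k})=x\big(h(\phi)/x\big)^{1+1/k}.
\]

The identities $\phi_0=\frac1{k+1}\phi+\frac k{k+1}(\gamma-\phi/k)$ and $\gamma-\phi_0/k=\phi_0$ show that $I$ is nonempty exactly when $|\phi_0|<\frac\pi2$, that is, when $\Re\lambda>0$. In that case $\phi_0\in I$, and $h$ tends to $0$ at both ends of $I$. Moreover
\[
(k+1)(\log h)'(\phi)=\tan(\gamma-\phi/k)-\tan\phi
\]
has negative derivative and vanishes at $\phi_0$. So $h$ increases to its maximum $h(\phi_0)=\Re\lambda$ and then decreases. Both parts follow, with $[\phi_-,\phi_+]=\{\phi\in I:h(\phi)\ge\sigma\}$.
\end{proof}

Take the circle $|z|=e^{-\sigma/X}$ in \eqref{cauchy}. For large $n$, the maps $w\mapsto\omega e^{-w/X}$ with $\omega\in\Omega_\sigma$ send the chords of Lemma \ref{geometry} to disjoint arcs of this circle, each inside the major arc around $\omega$. By \eqref{limit} and Lemma \ref{geometry}, on the rest of the circle we have
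\[
|(1-z)^r\Psi(z)z^{-n}|\le2^r\exp\big(M((k+1)\sigma+o(1))\big)=\pk(n)^{\sigma+o(1)}.
\]
By Cauchy's theorem in the half-plane $\Re w>0$, each chord may be replaced by $\mathcal C_\omega$. Therefore
\begin{equation}\label{decomp}
\Delta^r\pk(n)=\sum_{\omega\in\Omega_\sigma}\omega^{-n}W_{\omega,r}(n)+O\big(\pk(n)^{\sigma+o(1)}\big).
\end{equation}
The case $r=0$ is \eqref{HRformula}.

\section{Proof of Theorem \ref{waves}: The main terms}\label{mainsec}

\begin{lemma}\label{saddle}
The estimates \eqref{Wformula} hold. Moreover, for large $n$ the number $W_{1,r}(n)$ is positive, and
\[
W_{1,r}(n)=\pk(n)^{1-r/t(n)+o(1)},\qquad|W_{\omega,r}(n)|=\pk(n)^{\Re\lambda(\omega)+o(1)}\quad(\omega\in\Omega_\sigma\setminus\{1\}).
\]
For every $\omega\in\Omega_\sigma$ and fixed $j\ge0$, we have $W_{\omega,r}(n+j)\sim W_{\omega,r}(n)$.
\end{lemma}

\begin{proof}
Put $K=X$ if $\omega=1$, and $K=1$ otherwise. Then
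\[
W_{\omega,r}(n)=\frac{K^{-r}}{2\pi iX}\int_{\mathcal C_\omega}e^{MF(w)}\,dw,
\]
where
\[
F(w)=w+\frac1M\Phi(\omega e^{-w/X})+\frac rM\log\big(K(1-\omega e^{-w/X})\big).
\]
By \eqref{limit} and $r=o(M)$, the function $F$ converges locally uniformly in $\Re w>0$ to $f(w)=w+kcw^{-1/k}$. Its derivatives therefore converge too. We have
\[
f(\lambda)=(k+1)\lambda,\qquad f'(\lambda)=0,\qquad f''(\lambda)=\frac{k+1}{k\lambda}.
\]
By Hurwitz's theorem, $F'$ has a unique zero $w_n$ in a small disc about $\lambda$, and $w_n\to\lambda$.

Replace $\mathcal C_\omega$ by its translate by $w_n-\lambda$, together with two short segments joining the endpoints. On these segments $\Re F=(k+1)\sigma+o(1)$, so their contribution is exponentially small compared with $|e^{MF(w_n)}|$. On the translate, put $g(\phi)=F(w(\phi)+w_n-\lambda)$. The derivatives of $g$ are bounded, $g'(\phi_0)=0$, and $\Re g$ converges to $(k+1)h$ together with its derivatives. By Lemma \ref{geometry} there is a constant $c_0>0$ such that, for large $n$,
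\[
\Re g(\phi)\le\Re g(\phi_0)-c_0(\phi-\phi_0)^2\qquad(\phi_-\le\phi\le\phi_+).
\]
So only the range $|\phi-\phi_0|\le M^{-1/3}$ matters. There we expand $g(\phi)$ and $w'(\phi)$ about $\phi_0$, as in Section \ref{largesec}. The terms of relative order $M^{-1/2}$ are odd and cancel. Since $w'(\phi_0)$ is a positive multiple of $i$ and $\Re F''(w_n)\gg1$, the result is
\begin{equation}\label{laplace}
W_{\omega,r}(n)=\frac{K^{-r}e^{MF(w_n)}}{X\sqrt{2\pi MF''(w_n)}}\big(1+O(M^{-1})\big).
\end{equation}

The stated sizes follow from $F(w_n)\to(k+1)\lambda$ and \eqref{t}. If $r=0$ and $z_\omega=\omega e^{-w_n/X}$, then $\Phi_{(1)}(z_\omega)=n$ and $MX^2F''(w_n)=\Phi_{(2)}(z_\omega)$, which gives \eqref{Wformula}. If $\omega=1$, then $w_n$ and $W_{1,r}(n)$ are real by symmetry, and \eqref{laplace} shows that $W_{1,r}(n)>0$.

Finally, replacing $n$ by $n+j$ changes $X$ by a factor $1+o(1)$. In terms of the original variable $w$, this dilates $\mathcal C_\omega$ by $1+o(1)$ and multiplies the integrand by $e^{jw/X}=1+o(1)$. We deform onto the same translate as before and obtain the same main term.
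\end{proof}

\begin{lemma}\label{oscillation}
Let $\sigma<\kappa_k$, and let $L$ be a fixed common multiple of the orders of the elements of $\Omega_\sigma$. For large $n$, the numbers
\[
D_j=\Delta^r\pk(n+j)-W_{1,r}(n+j)\qquad(0\le j<L)
\]
have maximum $\pk(n)^{\kappa_k+o(1)}$ and minimum $-\pk(n)^{\kappa_k+o(1)}$.
\end{lemma}

\begin{proof}
Let $W^*$ be the largest of the $|W_{\omega,r}(n)|$ with $\omega\ne1$, so that $W^*=\pk(n)^{\kappa_k+o(1)}$. By \eqref{decomp} and Lemma \ref{saddle},
\[
D_j=\sum_{\omega\in\Omega_\sigma\setminus\{1\}}\omega^{-n-j}W_{\omega,r}(n)+o(W^*).
\]
Orthogonality gives $\sum_jD_j=o(W^*)$ and $\sum_jD_j^2\asymp(W^*)^2$. The $D_j$ are real, so both $\max D_j$ and $-\min D_j$ are $\asymp W^*$.
\end{proof}

The case $r=0$ gives \eqref{limsup}, and Theorem \ref{waves} is proved.\qed

\section{Proof of Theorem \ref{threshold}}\label{thresholdsec}

\subsection{Fixed $r$}
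We may assume that $k$ is large. By \eqref{difflarge}, there is a constant $C=C(r)$ such that $\Delta^r\pk(n)>0$ for $n\ge C^k$. Corollary \ref{range} gives the same conclusion for $(\theta_r+\eps)^k\le n\le C^k$. This proves the upper bound.

For the lower bound, let $h=\lfloor c_1\theta_r^k\rfloor$ with $0<c_1<1/(r+2)$, and suppose that $N_r(k)\le h$. Then $\Delta^{r+1}S(n)=\Delta^r\pk(n)\ge1$ for all $n\ge h$. With $x=(r+2)h$, it follows that
\[
h^{r+1}\le\sum_{0\le j_0,\dots,j_r<h}\Delta^{r+1}S(x-j_0-\dots-j_r)=\sum_{i=0}^{r+1}(-1)^i\binom{r+1}iS(x-ih)\le2^{r+1}S(x).
\]
By \eqref{Sbound} this implies $1\ll_rc_1+2^{-k}+1/h$, which is false when $c_1$ is small and $k$ is large.

\subsection{Fixed $k$}
As in \cite{Od}, the threshold is the point at which the principal term overtakes the largest oscillating term. Fix $\sigma<\kappa_k$, and let $n_r$ be the right side of (ii). From \eqref{t} we find that $(1-\kappa_k)t(n_r)\sim r$. The function $t$ is eventually increasing, and $t(bn)\sim b^{1/(k+1)}t(n)$ for fixed $b>0$.

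Fix a small $\eps>0$. There is then $\delta>0$ such that the following holds for large $r$. If $n\ge(1+\eps)n_r$, then $r/t(n)\le1-\kappa_k-\delta$. By Lemmas \ref{saddle} and \ref{oscillation}, the term $W_{1,r}(n)$ dominates, and $\Delta^r\pk(n)>0$. If $n=\lfloor(1-\eps)n_r\rfloor$, then $1-\kappa_k+\delta\le r/t(n)\le1$. Now $W_{1,r}(n+j)\le\pk(n)^{\kappa_k-\delta+o(1)}$ for $0\le j<L$, and Lemma \ref{oscillation} shows that $\Delta^r\pk(n+j)<0$ for one of these $j$. Hence $N_r(k)\sim n_r$.\qed

\section{Analysis of $c(\omega)$}\label{csec}

\begin{lemma}\label{cbound}
We have $c(1)=1$ and $|c(\omega)|<1$ for $\omega\ne1$. Also $c(\omega)\to0$ as the order of $\omega$ tends to infinity.
\end{lemma}

\begin{proof}
By \eqref{cdef}, $c(\omega)$ is an average, with positive weights, of points on the unit circle. Both $1$ and $\omega$ occur among these points, which gives the first two claims. For the third, we use the standard bound
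\[
\sum_{\substack{\ell=1\\(\ell,q)=1}}^qe\Big(\frac{a\ell^k}q\Big)\ll_{k,\eps}q^{1/2+\eps}\qquad\text{for }(a,q)=1;
\]
see \cite[Lemma 8.5]{Hu}. If $\omega$ has order $q$, then $\omega^j$ has order at least $q/j$. So for each fixed $j$ the average over $\ell$ in \eqref{cdef} tends to $0$, and dominated convergence applies.
\end{proof}

\begin{lemma}\label{csum}
The sum of $c(\omega)$ over the roots of unity of order $q$ is $q^{-1/k}\prod_{p\mid q}(1-p^{1/k})$.
\end{lemma}

\begin{proof}
The right side of the formula for $c(\omega)$ in \eqref{cdef} is unchanged when $q$ is replaced by a multiple of the order of $\omega$. By orthogonality,
\[
\sum_{\omega^q=1}c(\omega)=\frac q{\zeta(1+\frac1k)}\sum_{\substack{j\ge1\\q\mid j}}j^{-1-1/k}=q^{-1/k}.
\]
The lemma follows by M\"obius inversion.
\end{proof}

For $q=6$ the sum in Lemma \ref{csum} is positive. So a primitive sixth root of unity has $\Re c(\omega)>0$, and hence $\Re\lambda(\omega)>0$. Together with Lemma \ref{cbound}, this shows that $\Omega_\sigma$ is finite, that the maximum defining $\kappa_k$ is attained, and that $0<\kappa_k<1$.

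When $k=1$, the value of $c(\omega)$ depends only on the order $q$, and Lemma \ref{csum} gives
\[
c(\omega)=q^{-2}\prod_{p\mid q}(-p),
\]
the factor that appears on the major arcs in \cite{Va}. If $q$ has an odd number of distinct prime factors, then $\lambda(\omega)$ is purely imaginary. Otherwise, for $q>1$, we have $0<c(\omega)\le1/q\le1/6$, with equality throughout at $q=6$. Therefore $\kappa_1=1/\sqrt6$.

\end{document}
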